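\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\allowdisplaybreaks
\title[Sharp thresholds for Maxwell boundary conditions]{Sharp thresholds for kinetic Fokker-Planck equations with Maxwell boundary conditions}
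\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of linear kinetic Fokker-Planck equations with Maxwell boundary conditions and accommodation coefficient $\alpha\in[0,1)$. Kim and Weidner obtained the optimal H\"older exponent $\frac3\pi\arccos(\frac\alpha2)-1$ in $C^{2,\eps}$ domains. We prove that it is attained in every $C^{1,\sigma}$ domain with $\sigma>\frac12$, and that for $\sigma=\frac12$ there is a solution with no H\"older exponent at all. For reflection laws that rescale the normal velocity by a factor $b>0$, regularity was known for $\alpha\le b^2\le1$. We prove optimal regularity for $\alpha\le2b$ if the coefficients are H\"older continuous, and H\"older regularity for $\alpha\le b$ if they are measurable. Beyond either range there are unbounded weak solutions.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we determine sharp conditions for the boundary regularity of weak solutions to
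\begin{equation}\label{eq:PDE}
\partial_tf+v\cdot\nabla_xf-\dv_v(A\nabla_vf)=B\cdot\nabla_vf+F\quad\text{in }\cD:=(0,T)\times\Omega\times\R^n.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $A$ is symmetric, $\Lambda^{-1}I\le A\le\Lambda I$, and $|B|\le\Lambda$. Let $n_x$ be the outer unit normal. The boundary $\gamma=(0,T)\times\partial\Omega\times\R^n$ consists of the outgoing and incoming parts $\gamma_\pm=\{\pm v\cdot n_x>0\}$ and the grazing set $\gamma_0=\{v\cdot n_x=0\}$. Maxwell's boundary condition reads
\begin{equation}\label{eq:Max}
f=\alpha\cR f+(1-\alpha)\cN f\quad\text{on }\gamma_-,
\end{equation}
where
\[
\cR f(t,x,v)=f(t,x,v-2(v\cdot n_x)n_x),\qquad
\cN f(t,x,v)=\cM(t,x,v)\int_{\R^n}f(t,x,w)(w\cdot n_x)_+\,dw .
\]

The regularity of solutions is limited by their behavior at $\gamma_0$, which was analyzed for absorbing walls in \cite{HJV14,HLW24,Zhu25}. For \eqref{eq:Max} the following is known.
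\begin{itemize}
\item For $\alpha\in\{0,1\}$ and measurable $A$, solutions are H\"older continuous in $C^{1,1}$ domains \cite{Zhu24}; see also \cite{Sil22}.
\item For $\alpha=1$ and smooth data, they are $C^{4,1}$ \cite{RW25}.
\item For $\alpha\in[0,1)$ and $A\in C^\eps$, they are $C^{\lambda_\alpha}$ in $C^{2,\eps}$ domains, where $\lambda_\alpha=\frac3\pi\arccos(\frac\alpha2)-1$, and this exponent is optimal. This is due to Kim and Weidner, in \cite{KW26a} for $\alpha=0$ and in \cite{KW26b} for $\alpha\in(0,1)$. For measurable $A$, \cite{KW26b} gives H\"older continuity in the same domains.
\end{itemize}
The paper \cite{KW26b} also treats more general reflection laws, provided that they dissipate mass. Its proofs flatten the boundary and use the sign of the mass flux, which leads to the question:
\begin{center}
\emph{For which walls and which reflection laws does this regularity hold?}
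\end{center}

\subsection{Maxwell boundary condition}
Our first theorem lowers the required smoothness of the wall from $C^{2,\eps}$ to $C^{1,\frac12+\eps}$. We fix $0<T_0<T_1<T$ and set $\cD'=[T_0,T_1]\times\overline\Omega\times\R^n$ and $\jb v=(1+|v|^2)^{1/2}$. H\"older spaces are the kinetic ones, and a subscript $q$ indicates the weight $\jb v^q$; see Section \ref{sec:prelim}.

\begin{theorem}\label{thm:Max}
Let $\Omega$ be a bounded $C^{1,\sigma}$ domain with $\sigma\in(\frac12,1]$, and let $\alpha\in[0,1)$ and $\eps>0$. There is $q=q(n,\sigma)$ such that the following holds for every weak solution of \eqref{eq:PDE}, \eqref{eq:Max} with
\[
\cK:=\|\jb v^qf\|_{L^\infty((0,T)\times\Omega;L^1(\R^n))}+\|\jb v^qF\|_{L^\infty(\cD)}<\infty.
\]
\begin{itemize}
\item[(i)] If $A\in C^\eps$ and $\cM\in C_q^{\lambda_\alpha+\eps}(\gamma_-)$, then $\|f\|_{C^{\lambda_\alpha}(\cD')}\le C\cK$.
\item[(ii)] If $A$ is measurable and $\cM\in C^\eps_q(\gamma_-)$, then $\|f\|_{C^\beta(\cD')}\le C\cK$ for some $\beta>0$.
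\end{itemize}
The constants $C$ and $\beta$ depend only on $n,\Lambda,\Omega,\alpha,\eps,T_0,T_1,T$ and the stated norms of $A$ and $\cM$.
\end{theorem}

Both parts fail for $\sigma=\frac12$, even for Kolmogorov's equation.

\begin{theorem}\label{thm:domain}
Let $n\ge2$ and $\alpha\in[0,1)$. Let $0\le\cM\in C_c^\infty(B_1)$ be a radial function of $v$ with $\int\cM(w)(w_n)_+dw=1$. There are a bounded $C^{1,1/2}$ domain $\Omega$ and a weak solution of \eqref{eq:PDE}, \eqref{eq:Max} with $A=I$, $B=0$, $F=e^{-|v|^2}$ and $0\le f\le Ce^{-|v|}$, such that $f\notin C^\beta_{\rm loc}(\cD')$ for every $\beta>0$.
\end{theorem}

The class $C^{1,1/2}$ was recently identified by Niebel and Valentini \cite{NV26} as the threshold for the natural trace inequality with bounded velocities. That inequality holds at the endpoint, whereas Theorem \ref{thm:Max} does not.

\subsection{General reflection-type boundary conditions}
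As in \cite{KW26b}, we also consider
\begin{equation}\label{eq:gen}
f=\alpha\cR_bf+(1-\alpha)g\quad\text{on }\gamma_-,\qquad \cR_bf(t,x,v)=f\big(t,x,v-(1+b)(v\cdot n_x)n_x\big).
\end{equation}
We allow every $b>0$, so that both super-elastic ($b<1$) and inelastic ($b>1$) walls are included. Put
\[
K(\ell)=2\cos\big(\tfrac\pi3(\ell+1)\big).
\]
The function $K(\ell)b^{-\ell}$ is strictly log-concave on $(-\frac52,\frac12)$, equals $1$ at $0$, vanishes at $\frac12$, and is negative on $(\frac12,1)$. Hence for $\alpha\in[0,1)$ there is a unique $\lambda=\lambda_{\alpha,b}\in(0,\frac12]$ with $K(\lambda)=\alpha b^\lambda$, and
\begin{equation}\label{eq:beyond}
K(\ell)<\alpha b^\ell\quad\text{for }\ell\in(\lambda,1).
\end{equation}
Note that $\lambda_{\alpha,1}=\lambda_\alpha$. In \cite[Theorem 1.3]{KW26b}, $C^{\lambda}$ regularity is proved for $\alpha\le b^2\le1$ in $C^{2,\eps}$ domains.

\begin{theorem}\label{thm:gen}
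Let $\Omega,\alpha,\eps,q$ be as in Theorem \ref{thm:Max}, let $b>0$, and let $f$ be a weak solution of \eqref{eq:PDE}, \eqref{eq:gen}. Set $\cK=\|\jb v^qf\|_{L^1(\cD)}+\|\jb v^qF\|_{L^\infty(\cD)}$.
\begin{itemize}
\item[(i)] If $A\in C^\eps$ and $\alpha\le2b$, then $\|f\|_{C^{\lambda}(\cD')}\le C\big(\cK+\|g\|_{C_q^{\lambda+\eps}(\gamma_-)}\big)$.
\item[(ii)] If $A$ is measurable and $\alpha\le b$, then $\|f\|_{C^{\beta}(\cD')}\le C\big(\cK+\|g\|_{C_q^{\eps}(\gamma_-)}\big)$ for some $\beta>0$.
\item[(iii)] If the $L^1$ norm in $\cK$ is replaced by the $L^\infty$ norm, both estimates hold for all $\alpha\in[0,1)$ and $b>0$.
\end{itemize}
The constants depend on the same quantities as before and on $b$.
\end{theorem}

The exponent and both ranges, including their endpoints, are sharp.

\begin{theorem}\label{thm:range}
Let $\Omega=(0,1)$, $\alpha\in[0,1)$ and $b>0$. There are stationary, compactly supported weak solutions of \eqref{eq:PDE}, \eqref{eq:gen} with $B=0$, $g=0$ and bounded $F$, as follows.
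\begin{itemize}
\item[(i)] One with $A=1$ that is bounded and not in $C^\beta$ for any $\beta>\lambda_{\alpha,b}$.
\item[(ii)] If $\alpha>2b$, one with $A=1$ that is unbounded.
\item[(iii)] If $\alpha>b$, one with a measurable, uniformly elliptic $A$ that is unbounded.
\end{itemize}
\end{theorem}

Near the origin these solutions are homogeneous, so they also give local counterexamples in a half-space of any dimension. In (iii), $\Lambda$ depends on $\alpha/b$. Example (i) is that of \cite{KW26a,KW26b}. It is observed in a footnote of \cite{KW26b} that a natural trace inequality, since proved in \cite{NV26}, would extend the arguments there to $\alpha\le b\le1$. The range $b<\alpha\le2b$ is of a different nature, since there the wall amplifies the $L^2$ flux.

\subsection{Strategy of the proof}
For each $\ell$, the equation $v\partial_x\phi=\partial_v^2\phi$ has a homogeneous solution $\phi_\ell$ of degree $\ell$ in $\{x>0\}$. It satisfies \eqref{eq:gen} with $g=0$ exactly when $K(\ell)=\alpha b^\ell$. These solutions were studied by Hwang, Jang and Vel\'azquez \cite{HJV14,HJV18}, following McKean \cite{McK63}. For $\ell\ne0$, $\partial_v\phi_\ell$ is locally square integrable exactly when $\ell>-1$. The threshold $2b$ comes from $K(-1)=2$.

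\subsubsection{A weighted energy}
We use the energy method with a weight close to $\phi_{-1}(x,-v)/\phi_{-1}(x,v)$, which equals $\frac12$ on $\gamma_-$ and $2$ on $\gamma_+$. The weighted flux then has a good sign for $\alpha\le2b$. The bulk terms also have a good sign, by a relative entropy identity of the type introduced in \cite{MMP05}. A lower order correction of the weight makes both inequalities strict, which covers the endpoint.

\subsubsection{Optimal regularity by comparison}
With this energy we run De Giorgi's iteration on $f/u$, where $u$ only has to solve the equation up to errors in divergence form. The choice $u=1$ gives boundedness. A perturbation of $\phi_\lambda$ gives the optimal decay at $\gamma_0$, with no loss in the exponent. This replaces the Liouville theorem and the blow-up at $\gamma_0$ in \cite{KW26a,KW26b}.

\subsubsection{Walls without curvature}
We never flatten the boundary. At kinetic distance $\rho$ from $\gamma_0$, a particle travels a length $\rho^2$ along the wall and $\rho^3$ across it. Over this length a $C^{1,\sigma}$ wall leaves its tangent plane by $\rho^{2+2\sigma}$, which is negligible when $\sigma>\frac12$. We therefore glue flat solutions with a Whitney partition of unity.

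Several ingredients come from earlier work. The Hardy inequality and its multiplier are a variant of those in \cite{NV26}. The gain of integrability uses the fundamental solution as in \cite{PP04}. The extension of truncations by zero is from \cite{Sil22}. The oscillation argument for measurable $A$ is from \cite{KW26b}, and the treatment of $\cN f$ follows \cite{Zhu24,KW26a}.

\subsection{Outline}
Section \ref{sec:prelim} contains notation and geometric facts. In Section \ref{sec:1D} we adapt one-dimensional solutions to a curved wall. Section \ref{sec:bdd} proves the comparison estimate and local boundedness, and Section \ref{sec:opt} the local H\"older estimates. The four theorems are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix the notation, recall the interior theory, and describe the wall at kinetic scales.

\begin{itemize}
\item We write $Y=\partial_t+v\cdot\nabla_x$, $\nabla=\nabla_v$, $\dv=\dv_v$ and $Lf=Yf-\dv(A\nabla f)-B\cdot\nabla f$.
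\item For $z=(t,x,v)$, let $z_0\circ z=(t_0+t,x_0+x+tv_0,v_0+v)$ and $S_rz=(r^2t,r^3x,rv)$.
\item The kinetic quasi-distance is $d(z_0,z)=\max\{|t-t_0|^{1/2},|x-x_0-(t-t_0)v_0|^{1/3},|v-v_0|\}$. We set $Q_r(z_0)=\{d(z_0,\cdot)<r\}$ and $Q_r^-(z_0)=Q_r(z_0)\cap\{t\le t_0\}$, and omit $z_0$ if it is $0$.
\item $[h]_{\beta;E}$ is the H\"older seminorm on $E$ with respect to $d$, $\|h\|_{C^\beta(E)}=\sup_E|h|+[h]_{\beta;E}$, and $\|h\|_{C^\beta_q(E)}=\sup_{z_0\in E}\jb{v_0}^q\|h\|_{C^\beta(E\cap Q_1(z_0))}$.
\item $R$ is the map $v\mapsto v-(1+b)(v\cdot n_x)n_x$ on $\gamma$, so that $\cR_bf=f\circ R$.
\end{itemize}
We speak of \emph{case (H)} if $A\in C^\eps$ and of \emph{case (M)} if $A$ is measurable. Until Subsection \ref{sub:proofs} inclusive we assume $\sigma>\frac12$ and, without loss of generality, $\eps\le\min\{2\sigma-1,\frac1{12}\}$.

\begin{definition}
A function $f$ is a weak solution if $f$ and $\nabla f$ are in $L^2_{\rm loc}((0,T)\times\overline\Omega\times\R^n)$ and there is a trace $f\in L^1_{\rm loc}(\gamma,|v\cdot n_x|)$, satisfying the boundary condition almost everywhere, such that
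\[
\int_\cD(A\nabla f\cdot\nabla\varphi-fY\varphi)+\int_\gamma f\varphi\,v\cdot n_x=\int_\cD(B\cdot\nabla f+F)\varphi
\]
for all $\varphi\in C^1_c((0,T)\times\overline\Omega\times\R^n)$.
\end{definition}

Following \cite{GM22}, we call $w\in L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^1_v$ a subsolution with source $S$ if $L\Theta(w)\le S\Theta'(w)$ for all $\Theta\in C^2$ with $\Theta',\Theta''$ nonnegative and bounded. Solutions are H\"older continuous in the interior \cite[Theorem 7]{GM22}. We also need \cite[Proposition 12]{GM22} and the following consequence of the weak Harnack inequality \cite[Theorem 5]{GM22}. Let $Q^\flat=Q^-_{1/40}((-\frac{19}{3200},0,0))$.

\begin{lemma}\label{lem:int}
Let $w\ge0$ be a subsolution in $Q_r^-(z_0)$ with source $S$, where $r\le1$. There are $C$ and $\vartheta>0$, depending only on $n$ and $\Lambda$, such that:
\begin{itemize}
\item[(a)] $\sup_{Q^-_{r/2}(z_0)}w\le Cr^{-(4n+2)/p}\|w\|_{L^p(Q_r^-(z_0))}+Cr^2\|S\|_\infty$ for $p=1,2$.
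\item[(b)] If $w=0$ on a quarter of $z_0\circ S_rQ^\flat$, then $\sup_{Q^-_{r/40}(z_0)}w\le(1-\vartheta)\sup_{Q_r^-(z_0)}w+Cr^2\|S\|_\infty$.
\end{itemize}
\end{lemma}

By Whitney's extension theorem there is $X\in C^{1,\sigma}(\R^n)$, positive in $\Omega$ and negative outside $\overline\Omega$, with $\nabla_xX=-n_x$ on $\partial\Omega$. We set
\[
e=\nabla_xX,\qquad V=YX,\qquad\rho=(X^2+V^6)^{1/6},\qquad r(v)=c_*\jb v^{-2/(2\sigma-1)},
\]
where $c_*>0$ will be small. Then $\gamma_\mp=\{X=0,\ \pm V>0\}$, and $V\circ R=-bV$ on $\gamma$.

\begin{lemma}\label{lem:geo}
Let $z_0\in\overline\cD$ and $r\le4r(v_0)$. For $z\in Q_r(z_0)$,
\begin{equation}\label{eq:geo}
|X(z)-X(z_0)-(t-t_0)V(z_0)|\le Cr^3,\qquad|V(z)-V(z_0)|\le Cr.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $\rho\le Cr$ in $Q_r(z_0)$ if $z_0\in\gamma_0$, and $\rho\approx\rho(z_0)$ in $Q_r(z_0)$ if $r\le c\rho(z_0)$.
\item[(b)] If $\rho(z_0)\le r(v_0)$, there is $\bar z_0\in\gamma_0$ with $d(\bar z_0,z_0)\le C\rho(z_0)$.
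\item[(c)] If $z_0\in\gamma$ and $z\in\gamma\cap Q_r(z_0)$, then $d(Rz_0,Rz)\le Cr$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $|x-x_0|\le2\jb{v_0}r^2$, so $|e(x)-e(x_0)|\le C\jb{v_0}^\sigma r^{2\sigma}\le Cr/\jb{v_0}$. This gives \eqref{eq:geo} and (a). For (b), move $x_0$ to a nearest boundary point and then remove the normal component of $v_0$. For (c), note that $R$ is the map $v\mapsto v-(1+b)Ve$, and that \eqref{eq:geo} gives $|t-t_0||V(z_0)|\le Cr^3$.
\end{proof}

\subsection*{The normalized setting}
Let $z_0\in\gamma_0$ and $r_0=r(v_0)$. Rotate so that $e(x_0)=e_n$, and change variables by $z\mapsto z_0\circ S_{r_0}z$. The equation keeps its form, with source $r_0^2F$. We replace $X$ by $X(t,x):=r_0^{-3}X(x_0+r_0^2tv_0+r_0^3x)$ and define $e,V,\rho$ by the same formulas. Then $\rho$ is divided by $r_0$, and $R$ is still given by $v\mapsto v-(1+b)Ve$. In $D=Q_4\cap\{X>0\}$ we have
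\begin{equation}\label{eq:norm}
X(0)=0,\qquad\nabla_{t,x}X(0)=(0,e_n),\qquad[\nabla_{t,x}X]_{C^\sigma}+|B|\le\eta,
\end{equation}
with the Euclidean seminorm, and also $[A]_{\eps;D}\le\eta$ in case (H). Indeed, the seminorm in \eqref{eq:norm} is at most $C\jb{v_0}^{1+\sigma}r_0^{2\sigma-1}$. Thus $\eta\to0$ as $c_*\to0$, uniformly in $z_0$. We fix $\eta$ small enough for the finitely many arguments below, and then fix $c_*$.

In this setting $\rho\le C$ and $|D\cap\{\rho<\tau\}|\le C\tau^4$. Boundary integrals are taken with respect to $d\Gamma=|\nabla_{t,x}X|^{-1}dS_{t,x}\,dv$. With this convention,
\begin{equation}\label{eq:flux}
\int_DY\varphi=-\int_\gamma\varphi V=\int_{\gamma_-}(b^2\varphi\circ R-\varphi)V
\end{equation}
for compactly supported $\varphi$. The symbol $\cO(\omega)$ stands for a distribution
\[
H+\dv G\qquad\text{with}\qquad\rho^2|H|+\rho|G|\le C\omega,
\]
where $C$ does not depend on $\eta$.

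\section{1D solutions near a curved boundary}\label{sec:1D}

In this section, we build the barriers, weights and cutoffs used later, and deduce a Hardy inequality.

\subsection{Homogeneous profiles}
A \emph{profile of degree $\ell$} is a smooth function on $\R^2_+:=\{x\ge0\}\setminus\{0\}$ with $\phi(r^3x,rv)=r^\ell\phi(x,v)$. We always extend it to a smooth homogeneous function on $\R^2\setminus\{0\}$. Write $L_0=v\partial_x-\partial_v^2$ and $s=v/x^{1/3}$. The next lemma goes back to \cite{HJV14,HJV18}.

\begin{lemma}\label{lem:phi}
For $\ell\in(-\frac52,1)$ there is a profile $\phi_\ell$ of degree $\ell$ with $L_0\phi_\ell=0$ in $\R^2_+$ and
\[
\phi_\ell(0,-v)=v^\ell,\qquad\phi_\ell(0,v)=K(\ell)v^\ell\qquad(v>0).
\]
It is positive in $\R^2_+$ if $\ell<\frac12$, and $\phi_{1/2}$ is positive for $x>0$.
\end{lemma}
\begin{proof}
With $\xi=v/(9x)^{1/3}$ and Kummer's function $M$, put
\[
\phi_\ell=(9x)^{\ell/3}\Big[\frac{\Gamma(\frac13)}{\Gamma(\frac{1-\ell}3)}M\big(-\tfrac\ell3,\tfrac23,-\xi^3\big)-\frac{\Gamma(-\frac13)}{\Gamma(-\frac\ell3)}\,\xi M\big(\tfrac{1-\ell}3,\tfrac43,-\xi^3\big)\Big].
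\]
The equation $L_0\phi=0$ is Kummer's equation in the variable $-\xi^3$. For $v<0$ the bracket is Tricomi's function $U(-\frac\ell3,\frac23,-\xi^3)$ \cite[13.2.42]{DLMF}. The expansions in \cite[\S13.7]{DLMF} hold in sectors, locally uniformly in $\ell$, and can therefore be differentiated. They give smoothness up to $x=0$, continuity in $\ell$, and the boundary values. For $v>0$ the coefficient is $\frac2{\sqrt3}(\sin\frac{\pi(1-\ell)}3-\sin\frac{\pi\ell}3)=K(\ell)$.

The set of $\ell\in(-\frac52,\frac12)$ with $\phi_\ell>0$ is open, and it contains $0$ since $\phi_0=1$. It is relatively closed, because the boundary values are positive and a nontrivial solution of a linear second order ODE has no double zero. The last remark also applies to $\phi_{1/2}\ge0$.
\end{proof}

\begin{lemma}\label{lem:aux}
\textup{(a)} There are profiles $m_0$ and $P$, of degrees $0$ and $-1$, with $m_0(0,v)=-\sgn v$ and $-v\partial_xm_0+\partial_vP>0$ in $\R^2_+$.

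\textup{(b)} Let $\mu\in[-1,0)$ and $\bar\alpha>0$. There are $\kappa\in(0,\eps/4]$ and a profile $\omega$ of degree $-2-\mu+\kappa$ such that
\[
-v\partial_x\omega-\partial_v^2\omega>0\ \text{ in }\R^2_+,\qquad b^2\omega(0,-bv)>\bar\alpha\,\omega(0,v)\ \text{ for }v>0.
\]
\end{lemma}
\begin{proof}
(a) Take a smooth $k(s)>0$ that equals $s^{-2}$ for large $|s|$. Take a smooth $m_0(s)$ that equals $-\sgn s$ for large $|s|$ and satisfies $\frac13\int s^2m_0'=\int k$. Then $k-\frac13s^2m_0'$ has a primitive $p$ that equals $-1/s$ for large $|s|$. With $P=x^{-1/3}p(s)$ we get $-v\partial_xm_0+\partial_vP=x^{-2/3}k(s)$.

(b) Choose $\kappa$ so that $\ell=-2-\mu+\kappa$ satisfies $b^{2+\ell}K(\ell)\ne\bar\alpha$. We have $L_0(-\phi_{\ell/2}^2)=2(\partial_v\phi_{\ell/2})^2\ge0$. As $\ell\neq0$, this is positive for $x=0$, hence for $|s|\ge S$ with some $S$. By solving a linear ODE and cutting off, we find $\zeta\in C_c^\infty(\R)$ with $L_0(x^{\ell/3}\zeta(s))>0$ for $|s|\le S$. So $\omega_1=-\phi_{\ell/2}^2+\delta x^{\ell/3}\zeta(s)$ has $L_0\omega_1>0$ in $\R^2_+$ for small $\delta>0$. Put $\omega(x,v)=(\omega_1+k\phi_\ell)(x,-v)$ with $k\in\R$. The second term contributes $k(b^{2+\ell}K(\ell)-\bar\alpha)v^\ell$ to $b^2\omega(0,-bv)-\bar\alpha\omega(0,v)$, so a suitable $k$ gives the boundary inequality.
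\end{proof}

\subsection{Adapting profiles to the wall}
We work in the normalized setting. By Lemma \ref{lem:geo}(a) and a Vitali argument, $D_*=(\overline D\cap Q_3)\setminus\gamma_0$ has a cover by cylinders $Q^j=Q_{c\rho(z_j)}(z_j)$ with $z_j\in D_*$ and bounded overlap. There are $\chi_j\in C_c^\infty(Q^j)$ with $\sum\chi_j=1$ near $D_*$ and $\rho|\nabla\chi_j|+\rho^2|Y\chi_j|\le C$.

Let $X_j$ be the first order Taylor polynomial of $X$ at $(t_j,x_j)$, and let $V_j=YX_j$ and $e_j=e(z_j)$. Let $a\equiv1$ or, in case (H), $a=Ae\cdot e$. For a profile $\phi$ we define
\[
\phi^a=\sum_j\chi_j\phi_j,\qquad\phi_j=\phi(a(z_j)X_j,V_j).
\]
We write $\hat\phi$ for $\phi^a$ if $a\equiv1$, and $\tilde\phi$ if $a=Ae\cdot e$.

\begin{lemma}\label{lem:trans}
Let $\phi$ have degree $\ell$. Then $\phi^a$ is smooth on $D_*$, and
\begin{equation}\label{eq:trans1}
|\phi^a-\phi|+\rho|\nabla\phi^a-e\,\partial_v\phi|+\rho^2|Y\phi^a-aV\partial_x\phi|\le C\eta\rho^{\ell+\eps},
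\end{equation}
where $\phi$ and its derivatives are evaluated at $(aX,V)$. In case (H),
\begin{equation}\label{eq:trans2}
L_\pm\tilde\phi:=\pm Y\tilde\phi-\dv(A\nabla\tilde\phi)=a(\pm V\partial_x\phi-\partial_v^2\phi)+\cO(\eta\rho^{\ell+\eps}).
\end{equation}
\end{lemma}
\begin{proof}
On $Q^j$ we have $|(t,x)-(t_j,x_j)|\le C\rho^2$. By \eqref{eq:norm} and $\eps\le2\sigma-1$,
\[
\rho^{-3}|X_j-X|+\rho^{-1}|V_j-V|+|e_j-e|+|a(z_j)-a|\le C\eta\rho^\eps\quad\text{on }Q^j\cap D_*.
\]
Since $YV_j=0$, we have $Y\phi_j=a(z_j)V_j\partial_x\phi$ and $\nabla\phi_j=e_j\partial_v\phi$, evaluated at $(a(z_j)X_j,V_j)$. By homogeneity, \eqref{eq:trans1} holds on $Q^j$ with $\phi_j$ in place of $\phi^a$. It follows for $\phi^a$ because $\sum\nabla\chi_j=0$ and $\sum Y\chi_j=0$.

In case (H), put $G_0=\sum\chi_jA(z_j)\nabla\phi_j$. Then $|A\nabla\tilde\phi-G_0|\le C\eta\rho^{\ell-1+\eps}$, and
\[
\dv G_0=\sum\chi_j\,a(z_j)\,\partial_v^2\phi(a(z_j)X_j,V_j)+\sum\nabla\chi_j\cdot\big(A(z_j)\nabla\phi_j-Ae\,\partial_v\phi(aX,V)\big).
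\]
This equals $a\,\partial_v^2\phi(aX,V)+O(\eta\rho^{\ell-2+\eps})$, which proves \eqref{eq:trans2}.
\end{proof}

We will need cutoffs that are monotone under $R$. Choose profiles $n_1,n_2\ge2(x^2+v^6)^{1/6}$ of degree $1$ with $n_1(0,v)\ge4n_1(0,-bv)$ and $n_2(0,-bv)\ge4n_2(0,v)$ for $v>0$. The functions $N_i=\hat n_i$ satisfy $\rho\le N_i\le C\rho$ and $|\nabla N_i|+\rho|YN_i|\le C$. With $x=(x',x_n)$ and $v=(v',v_n)$, set
\[
N=t^2+|x'|^2+|v'|^2+N_1,\qquad U_s=\{z\in\overline D\cap Q_3:N(z)<s\}.
\]
Then $\overline D\cap Q_c\subset U_{1/2}$ and $U_1\subset Q_2$. On $\gamma_-\cap U_1$, the map $R$ changes $v'$ by at most $C\eta V$ and decreases $N_1$ by at least $N_1/2$. Hence $R(\gamma_-\cap U_1)\subset U_1$, and
\begin{equation}\label{eq:mono}
N\circ R\le N,\qquad N_2\circ R\ge N_2\qquad\text{on }\gamma_-\cap U_1.
\end{equation}

\subsection{Hardy inequality and traces}
Let $m_0$ and $P$ be as in Lemma \ref{lem:aux}(a), and let $\mathbf P=P(X,V)e/|e|^2$. By \eqref{eq:trans1}, $-Y\hat m_0+\dv\mathbf P\ge c\rho^{-2}$, while $|\mathbf P|+|\nabla\hat m_0|\le C/\rho$. Integrating by parts in $v$, we obtain
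\begin{equation}\label{eq:hardy}
-\int_DW^2\,Y\hat m_0\ge c\|W/\rho\|_2^2-C\|\nabla W\|_2^2
\end{equation}
whenever $W$ has compact support in $\overline D\cap Q_3$ and $W/\rho,\nabla W\in L^2$. We write $f\in H^1_{\rm kin}$ if $f,\nabla f\in L^2$ and $Yf=H+\dv G$ with $H,G\in L^2$. The following is a version of the results of \cite{NV26}.

\begin{lemma}\label{lem:trace}
Let $f\in H^1_{\rm kin}(D)$. Then $f/\rho\in L^2(D\cap Q_2)$, and $f$ has a trace in $L^2(\gamma\cap Q_2,|V|)$. If $\Theta'$ is Lipschitz and $\varphi\in C_c^1(Q_2)$, then
\begin{equation}\label{eq:green}
-\int_D\Theta(f)Y\varphi-\int_\gamma\Theta(f)\varphi V=\int_DH\Theta'(f)\varphi-\int_DG\cdot\nabla(\Theta'(f)\varphi).
\end{equation}
\end{lemma}
\begin{proof}
After a cutoff, $f$ has compact support in $\overline D\cap Q_3$. Suppose first that $f$ is smooth. We apply \eqref{eq:flux} to $f^2\hat m_0$. This is allowed, since cutting off $\{\rho<\tau\}$ produces errors of order $\tau^2$. As $-\hat m_0V\ge|V|/2$ on $\gamma$, \eqref{eq:hardy} gives
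\[
c\|f/\rho\|_2^2+\tfrac12\int_\gamma f^2|V|\le C\|\nabla f\|_2^2+C\|H\|_2\|f\|_2+C\|G\|_2\big(\|\nabla f\|_2+\|f/\rho\|_2\big),
\]
and the last term can be absorbed.

For general $f$, take a smooth average of $f(\zeta\circ z)$ over $\zeta$ in the Euclidean ball of radius $\delta^2$ around $(0,\delta e_n,0)$. These translations commute with $Y$ and $\nabla$, and map $\overline D\cap Q_3$ into $D$. So the averages are smooth up to $\gamma$, and they converge as $\delta\to0$, together with $\nabla f$, $H$ and $G$, in $L^2$. The estimate above shows that their traces converge, and \eqref{eq:green} passes to the limit.
\end{proof}

Near a point of $\gamma_\pm$ the same proof works with a constant multiplier in place of $\hat m_0$. For weak solutions, \eqref{eq:green} with $\Theta(f)=f$ shows that the two notions of trace agree. As the trace is a limit of averages of translates, it inherits local $L^\infty$ bounds and, by Fatou's lemma, weighted $L^\infty_{t,x}L^1_v$ bounds.

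\begin{corollary}\label{cor:zero}
Let $f$ be a weak solution, and let $Q$ be a cylinder with $f\le k$ on $\gamma_-\cap Q$. Then $(f-k)_+$, extended by zero, is a subsolution locally in $Q$ with source $|F|$.
\end{corollary}
\begin{proof}
Use \eqref{eq:green} with convex nondecreasing $\Theta$ that vanish on $(-\infty,k]$, and $\varphi\ge0$. The boundary term reduces to $\int_{\gamma_+}\Theta(f)\varphi|V|\ge0$. The local $L^\infty_tL^2_{x,v}$ bound follows from the choice $\Theta(f)=f^2$. Outside the domain we set $A=I$, $B=0$ and $F=0$.
\end{proof}

\section{Local boundedness}\label{sec:bdd}

In this section, we prove a comparison estimate at the grazing set, in the normalized setting. We fix parameters as follows:
\begin{equation}\label{eq:mu}
\text{case (H):}\quad\mu\in[-1,0),\ \ \bar\alpha=K(\mu)b^{-\mu};\qquad\quad\text{case (M):}\quad\mu=-1,\ \ \bar\alpha=b.
\end{equation}
Let $\kappa$ be given by Lemma \ref{lem:aux}(b). The main result of the section is the following.

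\begin{proposition}\label{prop:comp}
Let $0\le\alpha\le\bar\alpha$. Let $u$ be smooth on $D_*$ with $c\rho\le u\le C$, and let $f$ be locally in $H^1_{\rm kin}$ on $D_*$. Assume that
\[
Lu=\cO(u\rho^{2\kappa}),\qquad Lf=\cO(u\rho^{2\kappa}),\qquad\int_{U_1}f^2\rho^{-4-2\mu}<\infty,
\]
and that $|f-\alpha f\circ R|\le u-\alpha u\circ R$ on $\gamma_-\cap U_1$. Then
\[
|f|\le C\big(1+\|f\|_{L^1(U_1)}\big)u\quad\text{in }U_{1/2}.
\]
\end{proposition}

The proof rests on a weight $m$ for which the form
\[
\cQ(W)=\int_D\big(2A\nabla W\cdot\nabla(mW)-W^2Ym\big)-\int_\gamma mW^2V
\]
controls
\[
\cE(W)=\int_Dm\rho^\kappa\big(|\nabla W|^2+\rho^{-2}W^2\big)+\int_{\gamma_-}m\rho^\kappa W^2V.
\]

\begin{lemma}\label{lem:coer}
There is a smooth $m$ on $D_*$ with $m\approx\rho^{-2-2\mu}$ and $|\nabla m|\le Cm/\rho$ that has the following property. Let $W\ge0$ have compact support in $U_1\setminus\gamma_0$, with $W,\nabla W\in L^2(D)$ and boundary values in $L^2(\gamma)$. If $W\le\bar\alpha\,W\circ R$ on $\gamma_-$, then $\cQ(W)\ge c\,\cE(W)$.
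\end{lemma}
\begin{proof}
By the change of variables in \eqref{eq:flux},
\[
-\int_\gamma mW^2V\ge\int_{\gamma_-}\big(b^2\bar\alpha^{-2}\,m\circ R-m\big)W^2V.
\]
So the boundary part of $\cQ$ controls that of $\cE$ provided that
\begin{equation}\label{eq:mbdry}
b^2\,m\circ R\ge\bar\alpha^2(1+c\rho^\kappa)m\quad\text{on }\gamma_-\cap U_1.
\end{equation}

\emph{Case (M).} Let $m=1+\theta\hat m_0$ with $\theta>0$ small. Then $m\le1-\theta/2$ on $\gamma_-$ and $m\ge1+\theta/2$ on $\gamma_+$, which gives \eqref{eq:mbdry}. By \eqref{eq:hardy}, the bulk part of $\cQ$ is at least
\[
(\Lambda^{-1}-C\theta)\|\nabla W\|_2^2+c\theta\|W/\rho\|_2^2-C\theta\|W/\rho\|_2\|\nabla W\|_2.
\]
This suffices for small $\theta$.

\emph{Case (H).} Let $\psi(x,v)=\phi_{-2-\mu}(x,-v)$. Since $K(-2-\mu)=K(\mu)$, we have for $v>0$
\[
\phi_\mu(0,v)=\bar\alpha\,\phi_\mu(0,-bv),\qquad b^2\psi(0,-bv)=\bar\alpha\,\psi(0,v).
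\]
With $\omega$ from Lemma \ref{lem:aux}(b), put
\[
\Phi=\tilde\phi_\mu,\qquad\Psi=\tilde\psi+\theta\tilde\omega,\qquad m=\Psi/\Phi.
\]
We take $\theta$ so small that $\Psi\approx\rho^{-2-\mu}$, and then $\eta\ll\theta$. By \eqref{eq:trans1}, on $\gamma_-\cap U_1$,
\[
\Phi=\bar\alpha(1+O(\eta\rho^\eps))\,\Phi\circ R,\qquad b^2\,\Psi\circ R\ge\bar\alpha(1+c\theta\rho^\kappa)\Psi .
\]
These imply \eqref{eq:mbdry}. By \eqref{eq:trans2},
\[
L_+\Phi=\cO(\eta\Phi\rho^\eps),\qquad L_-\Psi=S+\cO(\eta\Psi\rho^\eps)\quad\text{with }S\ge c\theta\Psi\rho^{\kappa-2}.
\]
Write $W=\Phi h$. Then $-W^2Ym=h^2(\Psi Y\Phi-\Phi Y\Psi)$, and
\[
2A\nabla W\cdot\nabla(mW)=2\Phi\Psi A\nabla h\cdot\nabla h+A\nabla\Phi\cdot\nabla(\Psi h^2)+A\nabla\Psi\cdot\nabla(\Phi h^2).
\]
Hence the bulk part of $\cQ$ equals
\[
2\int\Phi\Psi A\nabla h\cdot\nabla h+\langle L_+\Phi,\Psi h^2\rangle+\langle L_-\Psi,\Phi h^2\rangle,
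\]
where only integrations by parts in $v$ are involved. This is at least
\[
\int\Phi\Psi\Big(c|\nabla h|^2+c\theta\rho^{\kappa-2}h^2-C\eta\rho^\eps\big(\rho^{-2}h^2+\rho^{-1}h|\nabla h|\big)\Big)\ge c'\int\Phi\Psi\big(|\nabla h|^2+\rho^{\kappa-2}h^2\big).
\]
Since $|\nabla W|\le C\Phi(|\nabla h|+h/\rho)$, the last integral controls the bulk part of $\cE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
By symmetry it suffices to bound $h=f/u$ from above. We use the measure
\[
d\nu=mu^2\rho^{2\kappa-2}\,dz\le C\rho^{2\kappa-4}\,dz .
\]
It satisfies $\nu(\{\rho<\tau\})\le C\tau^{2\kappa}$, and $h\in L^2(U_1,\nu)$ by assumption.

\emph{Step 1: energy estimate.} Let $k\ge1$ and $w=(f-ku)_+$. The boundary assumption gives $w\le\alpha\,w\circ R$ on $\gamma_-\cap U_1$. We have $L(f-ku)=H+\dv G$ with $|G|+\rho|H|\le Cku\rho^{2\kappa-1}$. For $\varphi$ supported away from $\gamma_0$, \eqref{eq:green} yields
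\begin{equation}\label{eq:w}
-\int w^2Y\varphi-\int_\gamma w^2\varphi V+2\int(A\nabla w+G)\cdot\nabla(w\varphi)=2\int(B\cdot\nabla w+H)w\varphi.
\end{equation}
Fix $\frac12\le r<s\le1$ and a small $\tau>0$. Let $\chi=\xi(N)\zeta(N_2/\tau)$, where $\xi$ decreases from $1$ to $0$ on $[r,\frac{r+s}2]$ and $\zeta$ increases from $0$ to $1$ on $[1,2]$. By \eqref{eq:mono}, $\chi\le\chi\circ R$ on $\gamma_-$. Thus Lemma \ref{lem:coer} applies to $W=\chi w$. With $\varphi=m\chi^2$, \eqref{eq:w} becomes
\begin{align*}
\cQ(W)={}&2\int w^2\big(m\chi Y\chi+mA\nabla\chi\cdot\nabla\chi+\chi A\nabla\chi\cdot\nabla m\big)\\
&+2\int\big((B\cdot\nabla w+H)m\chi W-G\cdot\nabla(m\chi W)\big).
\end{align*}
Set
\[
\cT=\int mw^2\big(|Y\chi|+|\nabla\chi|^2+\rho^{-1}|\nabla\chi|\big)+k^2\nu(\{W>0\}).
\]
The first integral in $\cQ(W)$ is at most $C\cT$, and the term with $B$ is at most $C\eta\cE(W)+C\cT$. For every $\delta>0$, the terms with $G$ and $H$ are at most
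\[
Ck\int_{\{W>0\}}mu\rho^{2\kappa-1}\big(|\nabla W|+\rho^{-1}W+w|\nabla\chi|\big)\le\delta\cE(W)+C_\delta\cT .
\]
Therefore $\cE(W)\le C\cT$.

\emph{Step 2: gain of integrability.} Extend $Z=N_1^2W^2$ by zero to $\R^{1+2n}$. Inserting $N_1^2\chi^2\varphi$ in \eqref{eq:w} gives
\[
YZ\le\mathfrak m+\dv G_1,\qquad G_1=2N_1^2\chi W(A\nabla w+G).
\]
Here $\mathfrak m$ is the sum of the measure $ZV\,d\Gamma$ on $\gamma_-$ and the function
\[
w^2Y(N_1^2\chi^2)-2(A\nabla w+G)\cdot\nabla(N_1^2\chi W)+2(B\cdot\nabla w+H)N_1^2\chi W.
\]
Recall that $m\ge c$, $N_1\approx\rho$ and $|\nabla N_1|+\rho|YN_1|\le C$. Young's inequality then gives
\[
|\mathfrak m|(\R^{1+2n})+\|G_1\|_1+\|\nabla Z\|_1\le C(\cE(W)+\cT)\le C\cT.
\]
Now $Z\ge0$ has compact support and $(Y-\Delta_v)Z\le\mathfrak m+\dv(G_1-\nabla Z)$. We convolve with the fundamental solution $\Gamma_K\ge0$ of $Y-\Delta_v$ and integrate by parts. The kernels $\Gamma_K$, $\nabla_v\Gamma_K$ and $t\nabla_x\Gamma_K$ are in $L^{p}$ on bounded time intervals for $p<1+\frac1{4n+1}$; see \cite[Lemma 10]{GM22}. Hence $\|Z\|_{p_0}\le C\cT$ with $p_0=1+\frac1{4n+2}$.

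Let $E=(W/u)^2$. Then $\|\rho^{-\kappa}E\|_{L^1(\nu)}\le\cE(W)\le C\cT$. Also $\rho^8E\le C\rho^4Z$ because $u\ge c\rho$, so $\|\rho^8E\|_{L^{p_0}(\nu)}\le C\cT$. Write $E=(\rho^{-\kappa}E)^{1-\theta}(\rho^8E)^\theta$ with $\theta=\frac\kappa{8+\kappa}$. By H\"older's inequality, $\|E\|_{L^p(\nu)}\le C\cT$ for a fixed $p>1$.

The derivatives of $\zeta(N_2/\tau)$ contribute at most $C\int_{U_1\cap\{\rho\le2\tau\}}f^2\rho^{-4-2\mu}$ to $\cT$, and this tends to $0$ with $\tau$. Moreover $|\nabla N|+\rho|YN|\le C$. In the limit we find
\begin{equation}\label{eq:DG}
\|(h-k)_+^2\|_{L^p(U_r,\nu)}\le\frac C{(s-r)^2}\int_{U_s}(h-k)_+^2\,d\nu+Ck^2\nu(U_s\cap\{h>k\}).
\end{equation}

\emph{Step 3: iteration.} For $M\ge1$ let $k_j=M(2-2^{-j})$, $r_j=r+2^{-j}(s-r)$ and $y_j=M^{-2}\int_{U_{r_j}}(h-k_j)_+^2d\nu$. Then $\nu(U_{r_j}\cap\{h>k_{j+1}\})\le4^{j+1}y_j$. So \eqref{eq:DG} and H\"older's inequality give $y_{j+1}\le C^{j+1}(s-r)^{-2}y_j^{2-1/p}$. Hence $y_j\to0$ if $y_0$ is below a fixed power of $c(s-r)$. For $S(r)=\sup_{U_r}h_+$ this means that, with some $q_1>0$,
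\[
S(r)\le2+C(s-r)^{-q_1}\|h_+\|_{L^2(U_s,\nu)}.
\]
In particular $S(r)<\infty$ for $r<1$. Splitting at $\rho=\tau$, we get
\[
\|h_+\|_{L^2(U_s,\nu)}^2\le C\tau^{2\kappa}S(s)^2+C\tau^{-4}S(s)\|f\|_{L^1(U_1)}.
\]
Choosing $\tau$ as a power of $c(s-r)$ gives $S(r)\le\frac12S(s)+C(s-r)^{-q_2}(1+\|f\|_{L^1(U_1)})$. The usual iteration over radii completes the proof.
\end{proof}

\begin{corollary}\label{cor:bdd}
Let $\alpha\in[0,1)$, with $\alpha\le2b$ in case (H) and $\alpha\le b$ in case (M). Every weak solution of \eqref{eq:PDE}, \eqref{eq:gen} in the normalized setting satisfies
\[
\|f\|_{L^\infty(D\cap Q_c)}\le C\big(\|f\|_{L^1(D)}+\|F\|_\infty+\|g\|_\infty\big).
\]
\end{corollary}
\begin{proof}
We may assume $\|F\|_\infty+\|g\|_\infty\le1$. Apply Proposition \ref{prop:comp} with $u=1$ and $\mu=-1$. Then $\bar\alpha=2b$ in case (H), and the integrability assumption is Lemma \ref{lem:trace}.
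\end{proof}

\section{Optimal regularity}\label{sec:opt}

In this section, we prove local H\"older estimates for bounded solutions. Here $\alpha\in[0,1)$ and $b>0$ are arbitrary.

\subsection{Decay at the grazing set}
We extend $g$ to $\gamma_0$ by continuity.

\begin{proposition}\label{prop:decay}
Let $f$ be a bounded weak solution of \eqref{eq:PDE}, \eqref{eq:gen} in the normalized setting. Then, for $r\le1$,
\[
\sup_{D\cap Q_r}|f-g(0)|\le Cr^\beta\big(\|f\|_\infty+\|F\|_\infty+\|g\|_{C^{\beta'}}\big).
\]
In case (H), $\beta=\lambda$ and $\beta'=\lambda+\eps$. In case (M), $\beta>0$ is small and $\beta'=\eps$.
\end{proposition}
\begin{proof}
We may assume that the sum of the norms is $1$.

\emph{Case (H).} Choose $\mu<0$ so close to $0$ that $\alpha\le K(\mu)b^{-\mu}$. Bounded functions then satisfy the integrability assumption of Proposition \ref{prop:comp}. Put $\ell=\lambda+\eps/2$ and
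\[
u=\tilde\phi_\lambda-\theta\tilde\phi_\ell.
\]
We claim that $c\rho^\ell\le u\le C\rho^\lambda$ if $\theta$ is small and $\eta\ll\theta$. By \eqref{eq:trans1} it suffices to check this for the profiles. If $\alpha>0$, then $\phi_\lambda\approx\rho^\lambda$ and the claim is clear. If $\alpha=0$, the same holds outside any conical neighborhood of $\{x=0,v>0\}$. Inside a small such neighborhood, $\phi_\lambda\ge0$ and $-\phi_\ell\ge c\rho^\ell$, because $K(\ell)<0$. This proves the claim.

By \eqref{eq:trans2} and $2\kappa\le\eps/2$, we have $Lu=\cO(\rho^{\lambda+\eps})=\cO(u\rho^{2\kappa})$. On $\gamma_-\cap U_1$, \eqref{eq:trans1} and \eqref{eq:beyond} give
\[
u-\alpha u\circ R=\theta\big(\alpha b^\ell-K(\ell)\big)V^\ell+O(\eta\rho^{\lambda+\eps})\ge c\rho^\ell.
\]

Next we extend $g$. By changing first $x_n$ and then $v_n$, we find $\bar z_j\in\gamma_0\cap Q_4$ with $d(\bar z_j,z_j)\le C\rho(z_j)$. Let $\bar g=\sum\chi_jg(\bar z_j)$. Then $\rho|\nabla\bar g|+\rho^2|Y\bar g|\le C\rho^{\lambda+\eps}$, and $|\bar g-g|+|\bar g\circ R-g|\le C\rho^{\lambda+\eps}$ on $\gamma_-\cap U_1$. So $f_1=f-\bar g$ satisfies
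\[
Lf_1=\cO(\rho^{\lambda+\eps}),\qquad|f_1-\alpha f_1\circ R|\le C\rho^{\lambda+\eps}\quad\text{on }\gamma_-\cap U_1.
\]
Proposition \ref{prop:comp} applies to a fixed small multiple of $f_1$, and gives $|f-\bar g|\le C\rho^\lambda$ in $U_{1/2}$. In $D\cap Q_r$ we have $\rho\le Cr$ and $|\bar g-g(0)|\le Cr^{\lambda+\eps}$. The estimate follows.

\emph{Case (M).} Let $M(r)=\sup_{D\cap Q_r}|f-g(0)|$. By Lemma \ref{lem:geo}(c), $R(\gamma_-\cap Q_{2r})\subset Q_{C_1r}$ for small $r$, with $C_1\ge2$. Hence $|f-g(0)|\le k:=\alpha M(C_1r)+Cr^\eps$ on $\gamma_-\cap Q_{2r}$. By Corollary \ref{cor:zero}, the functions $(\pm(f-g(0))-k)_+$ extend by zero to subsolutions in $Q_{2r}$. They are at most $(1-\alpha)M(C_1r)$.

Let $z_1=(c^2r^2,0,0)$, with $c$ so small that $Q_{cr}\subset Q^-_{r/40}(z_1)$. Since $X=x_n+O(\eta r^3)$ in $Q_{2r}$, at least a quarter of $z_1\circ S_rQ^\flat$ lies outside $D$. Lemma \ref{lem:int}(b) gives
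\[
M(cr)\le\big(1-\vartheta(1-\alpha)\big)M(C_1r)+Cr^\eps,
\]
and iterating this inequality proves the claim.
\end{proof}

\subsection{Regularity away from the grazing set}
We return to the original variables and put $\varrho(z)=\min\{\rho(z),r(v)\}$. Oscillations are taken over the part of a cylinder that lies in $\cD$.

\begin{lemma}\label{lem:away}
Let $\beta_1=\frac78$ in case (H), and let $\beta_1>0$ be small in case (M). There is $c_0>0$ with the following property. Let $z_0\in\overline\cD\setminus\gamma_0$ and $r=c_0\varrho(z_0)$, with $r^2<\min\{t_0,T-t_0\}$. Then $Q_r(z_0)$ meets at most one of $\gamma_\pm$. For $0<\beta\le\beta_1$ and $s\le r$, bounded weak solutions satisfy
\[
\osc_{Q_s(z_0)}f\le C\Big(\frac sr\Big)^\beta E,\qquad E=\osc_{Q_r(z_0)}f+r^2\|F\|_{L^\infty(Q_r(z_0))}+r^\beta[f]_{\beta;\gamma_-\cap Q_r(z_0)}.
\]
\end{lemma}
\begin{proof}
If $X(z_0)\ge\rho(z_0)^3/2$, then $Q_r(z_0)\subset\cD$ by \eqref{eq:geo}. Otherwise $|V(z_0)|\ge\rho(z_0)/2$, and $V/V(z_0)\in[0.9,1.1]$ in $Q_r(z_0)$. This proves the first assertion. Of any two points, the earlier lies in a backward cylinder around the later. So it suffices to bound the oscillation over $Q_s^-(z)$ for $z\in\cD\cap Q_{cr}(z_0)$ and $s\le cr$.

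\emph{Step 1: improvement of oscillation.} We claim that there are $\theta,\delta>0$ with the following property. Suppose that, after scaling, $Q_1^-$ does not meet $\gamma_-$ and that $Q_1^-\cap\{t<-\delta\}$ lies in the domain. Suppose also that $\osc_{Q_1^-}f\le1$, that $|B|+|F|\le\delta$, and in case (H) that $\osc A\le\delta$. Then $\osc_{Q_\theta^-}f\le\theta^{\beta_1}$.

By Corollary \ref{cor:zero}, all truncations $(\pm f-k)_+$ extend by zero to subsolutions. In case (M), truncate at the midpoint of the range of $f$ and apply Lemma \ref{lem:int}(b) to the truncation that vanishes on half of $Q^\flat$.

In case (H), take a sequence $f_j$ with $|f_j|\le1$ and $\delta_j\to0$. By the interior H\"older and energy estimates, a subsequence converges locally uniformly in $Q_1^-\cap\{t<0\}$. The limit $\bar f$ is a bounded solution of an equation with constant coefficients. Thus $|\bar f-k|\le C\theta$ in $Q_{2\theta}^-$ for some $k\in\R$. The subsolutions $(\pm(f_j-k)-C\theta)_+$ tend to $0$ in $L^1(Q^-_{2\theta})$, and hence in $L^\infty(Q_\theta^-)$ by Lemma \ref{lem:int}(a). The claim follows once $2C\theta<\theta^{7/8}$.

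\emph{Step 2: interior and outgoing points.} Let $Q_r(z_0)\subset\cD$ or $V(z_0)<0$. In the second case, \eqref{eq:geo} gives $X\ge\delta s^2|V(z)|-Cs^3>0$ at the points of $Q_s^-(z)$ that are earlier than $z$ by $\delta s^2$ or more, provided $c_0$ is small. So Step 1 applies at all scales, and iterating it gives the estimate.

\emph{Step 3: incoming points.} Let $V(z_0)>0$, and let $z_1\in\gamma_-\cap Q_{r/4}(z_0)$. Put $M(s)=\sup_{\cD\cap Q_s(z_1)}|f-f(z_1)|$ for $s\le cr$, and let $[f]_\beta$ be the seminorm in $E$. The functions $(\pm(f-f(z_1))-s^\beta[f]_\beta)_+$ extend by zero to subsolutions in $Q_s(z_1)$. Given $\theta>0$, they vanish for $t<t_1-\theta^2s^2$ if $c_0$ is small, since $X<0$ there by \eqref{eq:geo}. We apply Lemma \ref{lem:int}(a) with $p=2$ in $Q^-_{s/2}(z_1\circ(\theta^2s^2,0,0))$ and get
\[
M(\theta s)\le C\theta M(s)+s^\beta[f]_\beta+Cs^2\|F\|_\infty.
\]
Fixing $\theta$ with $C\theta\le\theta^{9/10}$, we conclude that $M(s)\le C(s/r)^\beta E$.

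Finally, follow the trajectory $z\circ(-\tau,0,0)$ backwards. Let $d\le cr$ be maximal such that it stays in $\cD$ for $\tau<d^2$. Then $X(z)\ge0.9V(z_0)d^2$, so $Q^-_{d/2}(z)\subset\cD$ by \eqref{eq:geo}, and Step 1 applies at scales $s\le d/2$. If $d=cr$, we are done. Otherwise the trajectory ends at some $z_1\in\gamma_-$, and $Q_s^-(z)\subset Q_{Cs}(z_1)$ for $s\ge d/2$. The bound on $M$ covers these scales.
\end{proof}

\section{Maxwell and general reflection boundary conditions}\label{sec:main}

In this section, we assemble the local estimates and then construct the counterexamples.

\subsection{Proofs of the regularity results}\label{sub:proofs}
Each local estimate at $z_0$ involves only velocities with $\jb v\approx\jb{v_0}$, and loses at most a fixed power of $r(v_0)^{-1}$. We write $k$ for an exponent that can be made as large as needed by increasing $q$. We take $c_*$ so small that the finitely many steps below can be carried out on nested time intervals between $[T_0,T_1]$ and $(0,T)$.

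\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $\cK'$ be the sum of the norms on the right-hand side of the estimate to be proved.

\emph{Step 1: boundedness.} Under the assumptions of (i) or (ii), we claim that
\begin{equation}\label{eq:Linf}
|f|\le C\jb v^{-k}\big(\cK+\|\jb v^qg\|_\infty\big).
\end{equation}
At points with $\rho\le c\,r(v)$, this follows from Corollary \ref{cor:bdd} and Lemma \ref{lem:geo}(b). At any other point $z_0$, the cylinder $Q=Q_{c_0\varrho(z_0)}(z_0)$ has radius comparable to $r(v_0)$. If $Q$ does not meet $\gamma_-$, apply Corollary \ref{cor:zero} and Lemma \ref{lem:int}(a) to $(\pm f)_+$. This proves \eqref{eq:Linf} on all of $\gamma_+$, and hence on $\gamma_-$ by \eqref{eq:gen}. If $Q$ meets $\gamma_-$, apply the same two results to $(\pm f-\sup_{\gamma_-\cap Q}|f|)_+$. For (iii), this step is not needed.

\emph{Step 2: H\"older estimate.} Let $\beta=\lambda$ in case (H). In case (M), let $\beta$ be the minimum of $\eps$, $\beta_1$ and the exponent in Proposition \ref{prop:decay}. It remains to show that
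\begin{equation}\label{eq:osc}
\osc_{Q_s(z_0)}f\le C\jb{v_0}^{-k}s^\beta\cK'\qquad\text{for }s\le r(v_0).
\end{equation}
For $s\ge c\,r(v_0)$ this follows from the $L^\infty$ bound. If $c_0\varrho(z_0)\le s<c\,r(v_0)$, then $Q_s(z_0)\subset Q_{Cs}(\bar z_0)$ with $\bar z_0\in\gamma_0$, and Proposition \ref{prop:decay} applies.

For $s<c_0\varrho(z_0)$ we combine Lemma \ref{lem:away} with \eqref{eq:osc} at the radius $c_0\varrho(z_0)$. This works as soon as the seminorm of $f$ on $\gamma_-$ is controlled. That term is absent when $z_0\in\gamma_+$, so \eqref{eq:osc} holds for all such $z_0$. By Lemma \ref{lem:geo}(c) and \eqref{eq:gen}, the seminorm on $\gamma_-$ is then controlled as well. Hence \eqref{eq:osc} holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Max}]
We have \eqref{eq:gen} with $b=1>\alpha$ and $g=\cM J$, where $J(t,x)=\int f(w\cdot n_x)_+dw$. By the remark after Lemma \ref{lem:trace}, $|J|\le\cK$. So \eqref{eq:Linf} gives $|f|\le C\jb v^{-k}\cK$, and by Lemma \ref{lem:away}, $f$ is continuous on $\gamma_+$. Let $f_*$ be equal to $f$ on $\gamma_+$ and to $0$ on the rest of $\gamma$.

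Take $x_1,x_2\in\partial\Omega$ and $\delta=|t_1-t_2|+|x_1-x_2|\le1$, and put $z_i=(t_i,x_i,w)$. Then $d(z_1,z_2)\le C(\jb w\delta)^{1/3}$. If $z_1\in\gamma_+$, we have
\[
|f_*(z_1)-f_*(z_2)|\le C\jb w^{-k}\big(\delta^{1/3}/\varrho(z_1)\big)^{\beta_1}\cK.
\]
This follows from Lemma \ref{lem:away} if $d(z_1,z_2)<c_0\varrho(z_1)$, and from the $L^\infty$ bound otherwise. Now $w\cdot n_{x_1}=\rho(z_1)$, and $\rho(z_1)\varrho(z_1)^{-\beta_1}$ is bounded by a fixed power of $\jb w$. Also $|n_{x_1}-n_{x_2}|\le C\delta^\sigma$. Integrating in $w$, we obtain
\[
|J(t_1,x_1)-J(t_2,x_2)|\le C\delta^{\beta_1/3}\cK.
\]
Within $Q_s(z_0)$, $s\le1$, we have $\delta\le C\jb{v_0}s^2$. So $J$ has kinetic H\"older exponent $2\beta_1/3$, with a constant that grows at most linearly in $\jb{v_0}$.

In case (H), $2\beta_1/3=\frac7{12}\ge\lambda_\alpha+\eps$, and therefore $\|g\|_{C_k^{\lambda_\alpha+\eps}}\le C\cK$. In case (M) the same holds with the exponent $\min\{\eps,2\beta_1/3\}$. Step 2 of the previous proof now gives the result.
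\end{proof}

\subsection{Optimality of the exponent and of the ranges}
\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $\chi=\chi_1(x)\chi_2(v)$, where $\chi_1=1$ near $0$ and $\chi_1=0$ near $1$. Here $\chi_2\in C_c^\infty(\R)$ equals $1$ on $[-2,2]$ and satisfies $\chi_2(v)=\chi_2(-bv)$ for $v>0$.

Suppose that $\phi$ is homogeneous of degree $\ell>-1$ and solves $v\partial_x\phi=\partial_v(A\partial_v\phi)$, where $A=a(s)$ is constant for $|s|>1$. Suppose also that $\phi$ is smooth up to $\{x=0\}\setminus\{0\}$ and that $\phi(0,v)=\alpha\phi(0,-bv)$ for $v>0$. Then $f=\chi\phi$ is a weak solution with $g=0$ and bounded $F$. Indeed, $|\partial_v\phi|\le C\rho^{\ell-1}$ is locally square integrable, cutting off $\{\rho<\tau\}$ in the weak formulation costs $O(\tau^{\ell+2})$, and $A$ is constant on the support of $\chi_1\chi_2'$.

For (i), take $\phi=\phi_\lambda$. For (ii), note that $K(-1)=2<\alpha/b$ and $K(0)=1>\alpha$. So $K(\ell)=\alpha b^\ell$ for some $\ell\in(-1,0)$, and we take $\phi=\phi_\ell$.

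For (iii), let $a(s)=\Lambda$ for $|s|<1$ and $a(s)=1/\Lambda$ for $|s|>1$. The function $\phi=x^{\ell/3}\Phi(s)$ is a solution if
\[
(a\Phi')'+\tfrac13(s^2\Phi'-\ell s\Phi)=0.
\]
For $\ell\in[-1,0]$, let $\Phi$ be the solution that equals $\phi_\ell(1/\Lambda,s)$ for $s<-1$. For $s>1$ it is a combination of the two Kummer functions in Lemma \ref{lem:phi}, rescaled. Hence $\phi$ is smooth up to $\{x=0\}\setminus\{0\}$, with $\phi(0,-v)=v^\ell$ and $\phi(0,v)=K_\Lambda(\ell)v^\ell$ for $v>0$. The function $K_\Lambda$ is continuous, and $K_\Lambda(0)=1$. We show that $K_\Lambda(-1)\to1$ as $\Lambda\to\infty$.

Let $\ell=-1$ and $j=a\Phi'$. Since $a$ is even, differentiation shows that
\[
I=j(s)\Phi(-s)+\Phi(s)j(-s)+\tfrac13s^2\Phi(s)\Phi(-s)
\]
is constant. Letting $s\to\infty$ gives $I=K_\Lambda(-1)/3$. As $\Lambda\to\infty$, we have $\Phi(-1)\to1$ and $j(-1)\to0$. On $[-1,1]$, the equations $\Phi'=j/\Lambda$ and $j'=-\frac13(s^2j/\Lambda+s\Phi)$ then give $\Phi\to1$ and $j\to(1-s^2)/6$ uniformly. Evaluating $I$ at $s=1$ yields $I\to\frac13$, as claimed.

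If $\alpha>b$, we can therefore fix $\Lambda$ with $K_\Lambda(-1)<\alpha/b$. Then $K_\Lambda(\ell)=\alpha b^\ell$ for some $\ell\in(-1,0)$, and the corresponding $\phi$ is unbounded.
\end{proof}

\subsection{Optimality of the assumption on the domain}
\begin{proof}[Proof of Theorem \ref{thm:domain}]
Let $\Omega$ be a bounded $C^{1,1/2}$ domain that coincides with $\{x_n>-|x'|^{3/2}\}$ near the origin. Here $L=Y-\Delta_v$.

\emph{Step 1: construction of $f$.} Let $\theta>0$ be small. Take a smooth vector field $\tilde n$ with $|\tilde n|\le1$ and $|\tilde n-n_x|\le\theta$ on $\partial\Omega$, and put
\[
U(x,v)=\cM(v)\big(2-\tilde n(x)\cdot v\big)+\theta e^{-\jb v}.
\]
Let $c_1=\int\cM(w)(w_n)_+^2dw>0$. The outgoing flux of $U$ is at most $2-c_1+C\theta$. Hence on $\gamma_-$,
\[
U-\alpha\cR U-(1-\alpha)\cN U\ge\big((1-\alpha)c_1-C\theta\big)\cM\ge0.
\]
For large $C$, the function $\bar f=e^{Ct}U$ also satisfies $L\bar f\ge F$.

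In a Lipschitz domain, the initial-boundary value problem with square integrable source and in-flow data has a unique weak solution, which obeys the energy estimate and the comparison principle; see \cite[Section 2]{Zhu24}. Let $f_0=0$. Let $f_{j+1}$ solve $Lf_{j+1}=F$ with zero initial datum and in-flow datum $\alpha\cR f_j+(1-\alpha)\cN f_j$. By induction $0\le f_j\le f_{j+1}\le\bar f$, also for the traces, and $\nabla f_j$ is bounded in $L^2$. The limit $f$ is a weak solution of \eqref{eq:PDE}, \eqref{eq:Max}. It is smooth in $\cD$ by hypoellipticity. It is positive there, since $Lf\le0$ at an interior zero, whereas $F>0$.

\emph{Step 2: a lower bound.} Let $z_0=(t_0,0,se_1)\in\gamma_0$, with $t_0\in(T_0,T_1)$ and $s$ large. Put
\[
\tau=t_0-t,\qquad y=\frac{x+\tau v_0}{\tau^{3/2}},\qquad w=\frac{v-v_0}{\tau^{1/2}},\qquad p=|y|^2+|w|^2.
\]
Then $\tau Yp=3|y|^2+2y\cdot w+|w|^2\ge p/2$ and $\tau\Delta_vp=2n$. Let $M=s^{3/2}/2$ and $\delta=2n/M^2\le\frac12$. The function $\underline f=\tau^\delta(1-p/M^2)$ satisfies
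\[
L\underline f\le\tau^{\delta-1}\big(\delta-\tfrac12\big)\,p/M^2\le0.
\]
Consider $E=\{0<\tau\le\tau_0,\ p\le M^2\}$. For small $\tau_0$ we have $x_n\ge-\frac12(s\tau)^{3/2}$ and $|x'|\ge0.9s\tau$ on $E$, so $E\subset\cD$. Choose $c>0$ with $f\ge c\underline f$ on the compact set $E\cap\{\tau=\tau_0\}$. Since $\underline f=0$ where $p=M^2$, and $L(f-c\underline f)>0$, the classical maximum principle gives $f\ge c\underline f$ in $E$. In particular,
\[
f(z_\tau)\ge c\tau^\delta\quad\text{for }z_\tau=(t_0-\tau,-\tau v_0,v_0),\qquad d(z_0,z_\tau)=\tau^{1/2}.
\]

\emph{Step 3: conclusion.} Suppose that $f$ is $C^\beta$ near $z_0$, up to the boundary. Since $\cM=0$ near $v_0$, the boundary condition and continuity give $f(z_0)=\alpha f(z_0)$, so $f(z_0)=0$. Step 2 then forces $\beta\le2\delta=16n/s^3$. As $s$ can be arbitrarily large, no $\beta>0$ is possible.
\end{proof}

\end{document}
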